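# A short proof of microlocal linearization stability for the Einstein–scalar field equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurylev, Lassas and Uhlmann proved that the Einstein–scalar field equations admit conormal sources with prescribed principal symbol that are tangent to families of exactly conserved sources. We derive their theorem from two explicit formulas: a projection onto conserved sources, and a stress function. The required source is one second-order differential operator applied to one scalar function.

## 1. The theorem

We use the setting of [KLU]. The spacetime $(M,\hat g)$ is smooth, four-dimensional and globally hyperbolic. We write $M=\mathbb R\times N$, where the slices $\{t\}\times N$ are spacelike Cauchy surfaces for a globally hyperbolic metric $\tilde g$ with strictly wider light cones than $\hat g$. Put $M_0=(-\infty,t_0)\times N$.

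The unknown $u=(g,\phi)$ consists of a metric and $L$ scalar fields. A *source* $\mathcal F=(\mathcal F^1,\mathcal F^2)$ consists of a symmetric 2-tensor and $L$ functions. The equations on $M_0$ are
$$
\operatorname{Ein}_{\hat g}(g)=\mathbf T(g,\phi)+\mathcal F^1,\qquad
\square_g\phi_\ell-m^2\phi_\ell=\mathcal F^2_\ell,\qquad
u=\hat u\ \text{ for }t<0, \tag{1}
$$
where
$$
\mathbf T_{jk}=\sum_\ell\Big(\partial_j\phi_\ell\,\partial_k\phi_\ell-\tfrac12g_{jk}\big(g^{pq}\partial_p\phi_\ell\,\partial_q\phi_\ell+m^2\phi_\ell^2\big)\Big).
$$
The background $\hat u=(\hat g,\hat\phi)$ is smooth on $M$ and solves (1) with $\mathcal F=0$. The wave-gauge reduced Einstein tensor has the form
$$
\operatorname{Ein}_{\hat g}(g)=I_g\big(-\tfrac12g^{jk}\hat\nabla_j\hat\nabla_k\,g\big)+\text{a smooth function of }(x,g,\hat\nabla g),
$$
where $I_gS=S-\frac12(\operatorname{tr}_gS)g$ is an involution.

The product rule gives $\operatorname{div}_g\mathbf T=\sum_\ell(\square_g\phi_\ell-m^2\phi_\ell)\,\mathrm d\phi_\ell$. For a solution of (1), the conservation law $\operatorname{div}_g(\mathbf T+\mathcal F^1)=0$ is therefore equivalent to
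$$
C_u\mathcal F:=\operatorname{div}_g\mathcal F^1+\sum_\ell\mathcal F^2_\ell\,\mathrm d\phi_\ell=0. \tag{2}
$$
The linearized conservation law is $C_{\hat u}f=0$.

**Definition.** Let $r\ge3$. A source $f$ is *$C^r$-stable* if there are solutions $(u_\varepsilon,\mathcal F_\varepsilon)$ of (1) and (2), for $|\varepsilon|\le\varepsilon_0$ with some $\varepsilon_0>0$, such that:

- $(u_0,\mathcal F_0)=(\hat u,0)$, $\ \partial_\varepsilon\mathcal F_\varepsilon|_{\varepsilon=0}=f$, and $\operatorname{supp}\mathcal F_\varepsilon\subset\operatorname{supp}f$;
- $(u_\varepsilon-\hat u,\mathcal F_\varepsilon)$ is $C^r$ and compactly supported on $\overline{M_0}\times[-\varepsilon_0,\varepsilon_0]$.

Such a family is $C^k$ in $\varepsilon$ with values in $C^s(M_0)$ whenever $s+k\le r$. Differentiating (1) shows that $\partial_\varepsilon u_\varepsilon|_{\varepsilon=0}$ is the causal solution of the linearized equations with source $f$. So $f$ has the linearization stability property of [KLU] in $C^s(M_0)$.

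The observation region $U_g$ is the union of the timelike $g$-geodesics $\mu:[-1,1]\to M$ whose data at a fixed parameter value lie in a fixed open subset of $TM$ over $\{t<0\}$. We assume $U_{\hat g}\subset M_0$. As in Figure 1 of [KLU], $U_g^+=U_g\cap I_g^+(p^-)$, where $p^-\in\{t=0\}$.

**Condition A.** At each point of $\overline{U_{\hat g}}$, five of the vectors $(\partial_1\hat\phi_\ell,\dots,\partial_4\hat\phi_\ell,\hat\phi_\ell)\in\mathbb R^5$ are linearly independent.

Suppose a surface $Y$ is given locally by $b^1\cdot x=b^2\cdot x=0$, and put $\xi(\theta)=\theta_1b^1+\theta_2b^2$. As in [KLU], $f\in\mathcal I^n(Y)$ means
$$
f(x)=\operatorname{Re}\int_{\mathbb R^2}e^{i\xi(\theta)\cdot x}\sigma(x,\theta)\,d\theta, \tag{3}
$$
with $\sigma$ a classical symbol of order $n$. The principal symbol at $(x,\xi(\theta))\in N^*Y$ is the term of $\sigma(x,\theta)$ that is homogeneous of degree $n$.

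**Theorem** (the main theorem of [KLU]). *Assume Condition A. Let the following be given:*

- *a spacelike 2-surface $Y\subset U^+_{\hat g}$, and a coordinate neighbourhood $V\subset U_{\hat g}^+$ of $y\in Y$ in which $Y$ has the above form;*
- *a lightlike covector $(y,\eta)\in N^*Y$ with a conic neighbourhood $\mathcal W\subset N^*Y$;*
- *a symmetric matrix $c$ with $\hat g^{lk}(y)\eta_lc_{kj}=0$, and a vector $d\in\mathbb R^L$.*

*Then for all integers $r\ge3$ and $n\le-r-7$ there is a source $f\in\mathcal I^n(Y)$, supported in $V$, whose symbol is of order $-\infty$ outside $\mathcal W$ and whose principal symbol at $(y,\eta)$ is $(c,d)$. It satisfies $C_{\hat u}f=0$ and is $C^r$-stable, with $\operatorname{supp}\mathcal F_\varepsilon\subset V\cap U^+_{g_\varepsilon}$.*

Two points in the wording of [KLU] need comment.

1. The dependence on $\varepsilon$ is called "smooth" there, and the proof specifies $C^4$ dependence. We obtain $C^k$ dependence in $C^{s_1}(M_0)$ for any prescribed finite $k$ and $s_1$, by taking $r=s_1+k$. We do not assert infinitely many $\varepsilon$-derivatives for a fixed $n$.
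2. The introduction of [KLU] prints a factor $\frac12$ before the divergence in the linearized law. The form that follows from (1), and that the proof in [KLU] establishes, is $C_{\hat u}f=0$. The printed form belongs to the normalization $2\mathbf T$, which reduces to ours on multiplying $\phi$ and $\mathcal F^2$ by $\sqrt2$.

## 2. Earlier proofs and what is new

The proof in [KLU] introduces *adaptive sources*, which depend on the unknown fields. It modifies the scalar potentials and solves five pointwise equations, one of them quadratic, by a fixed point argument on regions indexed by permutations. It then proves that the resulting map has surjective differential. Finally, it tracks principal symbols, their $x$-derivatives and subprincipal symbols, and obtains $(c,d)$ by a codimension count.

The simplest later treatment I know is that of Kurylev, Lassas, Oksanen and Uhlmann [KLOU]. As I recall it, they assume that four scalar fields have independent differentials and solve (2) for the four corresponding scalar sources. Step 1 below is an invariant form of this elimination. I claim neither that idea nor the rank-four hypothesis. My account of the literature other than [KLU] is from memory.

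Elimination alone does not prove the theorem, for two reasons. It differentiates $f^1$, so in general it makes $f^2$ one order too singular. It also determines four components of $f^2$ whose symbols must be freely prescribed.

**The new step** settles both problems by an explicit differential identity, Proposition 2, in place of an analysis of symbols. Its model is the Airy–Beltrami stress function of elasticity. De Lellis and Székelyi [DS] use similar potentials to localize plane waves.

Let $\Omega\subset(0,t_0)\times N$ be the open set where $\mathrm d\hat\phi_1,\dots,\mathrm d\hat\phi_L$ span the cotangent space. Condition A implies $U^+_{\hat g}\subset\Omega$. For an operator $\mathcal A=\alpha^{pq}(x)\partial_p\partial_q+\text{(lower order)}$ acting on scalar functions, write
$$[\mathcal A]=\alpha^{pq}(y)\eta_p\eta_q.$$

**Proposition 1.** *Every source $f\in C_c^{r+4}(\Omega)$ with $C_{\hat u}f=0$ is $C^r$-stable.*

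**Proposition 2.** *Let $y\in\Omega$ and $0\ne\eta\in T_y^*M$. Let $c$ be symmetric with $\hat g^{lk}(y)\eta_lc_{kj}=0$, and let $d\in\mathbb R^L$. Near $y$ there is a linear differential operator $\mathcal D$ of order at most two, with smooth real coefficients, taking functions to sources, such that*
$$C_{\hat u}\circ\mathcal D=0,\qquad[\mathcal D]=(c,d).$$

Neither proposition involves microlocal analysis. They also give more than the theorem asks. Stability holds for all sufficiently regular conserved sources compactly supported in $\Omega$, and the causal characters of $Y$ and $\eta$ play no role.

Like the earlier proofs, ours uses small-data existence for quasilinear wave equations (see [HKM] and [CB, Appendix III]). We need the following form of this classical fact. The appendix derives it from linear theory, including the dependence on $\varepsilon$.

**Existence lemma.** *Write $v=u-\hat u$ and consider*
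$$
g^{jk}\hat\nabla_j\hat\nabla_kv=H(x,v,\hat\nabla v)+\varepsilon\,G(x,v,\hat\nabla v)\,S(x). \tag{4}
$$
*Suppose that $H$ and $G$ are smooth near the zero section over $\overline{M_0}$, that $H(x,0,0)=0$, and that $S\in C_c^{r+3}((0,t_0)\times N)$ with $r\ge3$. Then for small $|\varepsilon|$ there are solutions $v_\varepsilon$ on $\overline{M_0}$, supported in a fixed compact subset of $(0,t_0]\times N$, such that $v_0=0$ and $(v_\varepsilon,\hat\nabla v_\varepsilon)$ is $C^r$ in $(x,\varepsilon)$.*

## 3. Proofs

### Step 1. A projection: proof of Proposition 1

Where the $\mathrm d\phi_\ell$ span the cotangent space, the tensor $h_{jk}=\sum_\ell\partial_j\phi_\ell\,\partial_k\phi_\ell$ is positive definite. Let $h^{jk}$ be its inverse, and define
$$
\Pi_uF=\Big(F^1,\ \big(F^2_\ell-(C_uF)_j\,h^{jk}\,\partial_k\phi_\ell\big)_{\ell=1}^L\Big). \tag{5}
$$
For every source $F$,
$$
(C_u\Pi_uF)_p=(C_uF)_p-(C_uF)_j\,h^{jk}h_{kp}=0. \tag{6}
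$$
Also, $\Pi_u$ does not enlarge supports, and $\Pi_uF=F$ if $C_uF=0$.

Consider (1) with $\mathcal F=\varepsilon\Pi_uf$. The expression $\Pi_uf$ is linear in $S=(f,\hat\nabla f)$. Its coefficients are smooth functions of $(x,v,\hat\nabla v)$ near the zero section over $\Omega$, and contain no second derivatives of $v$. We extend them to $\overline{M_0}$ using a cutoff in $C_c^\infty(\Omega)$ that equals $1$ on $\operatorname{supp}f$.

After applying $-2I_g$ to the first equation, the system has the form (4). Here $H(x,0,0)=0$ because $\hat u$ solves the source-free equations. The lemma gives solutions $u_\varepsilon$. The sources $\mathcal F_\varepsilon=\varepsilon\Pi_{u_\varepsilon}f$ are $C^r$ in $(x,\varepsilon)$, are supported in $\operatorname{supp}f$, and satisfy (2) by (6). Finally,
$$\partial_\varepsilon\mathcal F_\varepsilon|_{\varepsilon=0}=\Pi_{\hat u}f=f.\qquad\square$$

### Step 2. A stress function: proof of Proposition 2

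Work in coordinates near $y$. Let $c^{jk}$ be the constant matrix obtained by raising indices with $\hat g(y)$, so that $\eta_jc^{jk}=0$. Choose a constant vector $e$ with $\eta(e)=1$, and put
$$
D=e^j\partial_j,\qquad B^j_p=\delta^j_pD-e^j\partial_p .
$$
These operators commute, and
$$\partial_jB^j_p=\partial_pD-D\partial_p=0. \tag{7}$$

For a constant symmetric matrix $a$, to be chosen below, define
$$
P^{jk}=c^{pq}B^j_pB^k_q+a^{jk}D,\qquad
\mathcal Ew=\big(\hat g_{jp}\hat g_{kq}P^{pq}w,\ \ d_\ell D^2w\big).
$$
Then $P^{jk}=P^{kj}$, $\ [D^2]=1$, and
$$[P^{jk}]=c^{pq}(\delta^j_p-e^j\eta_p)(\delta^k_q-e^k\eta_q)=c^{jk}.$$
Hence $[\mathcal E]=(c,d)$ for every $a$.

By (7), the third-order terms of $C_{\hat u}\mathcal E$ cancel identically. With the index raised, what remains is
$$
(C_{\hat u}\mathcal E)^k=a^{jk}\partial_jD+\hat\Gamma^j_{jp}P^{pk}+\hat\Gamma^k_{jp}P^{jp}+\sum_\ell d_\ell(\hat\nabla^k\hat\phi_\ell)D^2 .
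$$
This has order at most two, and $[(C_{\hat u}\mathcal E)^k]=\eta_ja^{jk}+z^k$, where
$$
z^k=\Big(\hat\Gamma^j_{jp}c^{pk}+\hat\Gamma^k_{jp}c^{jp}+\sum_\ell d_\ell\hat\nabla^k\hat\phi_\ell\Big)(y).
$$
The vector $z$ does not depend on $a$. Choose
$$a^{jk}=\eta(z)\,e^je^k-e^jz^k-z^je^k.$$
Then $\eta_ja^{jk}=-z^k$, so $[C_{\hat u}\mathcal E]=0$.

Set $\mathcal D=\Pi_{\hat u}\mathcal E$. By (6), $C_{\hat u}\mathcal D=0$. By (5), $\mathcal D-\mathcal E$ is a smooth matrix times $C_{\hat u}\mathcal E$. So $\mathcal D$ has order at most two, and $[\mathcal D]=[\mathcal E]=(c,d)$. $\square$

### Step 3. Proof of the theorem

Write $\eta=\xi(\theta^0)$. Choose a real $\chi\in C_c^\infty(V)$, supported near $y$, with $\chi(y)=1$. Choose $\psi\in C^\infty(\mathbb R^2)$ supported in a narrow cone around $\theta^0$ and vanishing near $0$. We require that for large $|\theta|$ it agree with a positively homogeneous function of degree $n-2$ whose value at $\theta^0$ is $1$. Take the supports so small that $(x,\xi(\theta))\in\mathcal W$ whenever $x\in Y\cap\operatorname{supp}\chi$ and $\theta\in\operatorname{supp}\psi$.

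Define
$$
f=\mathcal Dw,\qquad w(x)=-\chi(x)\operatorname{Re}\int_{\mathbb R^2}e^{i\xi(\theta)\cdot x}\psi(\theta)\,d\theta .
$$
Then $f$ has compact support in $V$, and $C_{\hat u}f=0$. Since $\mathcal D$ is real, differentiation under the integral gives (3) with
$$
\sigma(x,\theta)=-\psi(\theta)\,e^{-i\xi(\theta)\cdot x}\,\mathcal D\big(\chi\,e^{i\xi(\theta)\cdot x}\big).
$$
This is $\psi$ times a polynomial of degree at most two in $\theta$. It is therefore a classical symbol of order $n$, and it vanishes outside $\operatorname{supp}\chi\times\operatorname{supp}\psi$. Its principal part at $(y,\theta^0)$ is $-i^2[\mathcal D]=(c,d)$.

Since $n+(r+4)\le-3$, the integral (3) converges absolutely after $r+4$ differentiations. Thus $f\in C_c^{r+4}(\Omega)$. By Proposition 1 it is $C^r$-stable, with $\operatorname{supp}\mathcal F_\varepsilon\subset\operatorname{supp}f\subset V$.

Finally, the condition $x\in U_g^+$ is open in $(x,g)$, with the $C^2$ topology on $g$. Indeed, if we perturb $x$ and $g$ and run the observer's geodesic back from $x$, its initial data stay in the prescribed open set. Likewise, a timelike curve from $p^-$ to $x$ stays timelike under small perturbations. By compactness, $\operatorname{supp}f\subset U^+_{g_\varepsilon}$ for small $|\varepsilon|$. $\blacksquare$

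## Appendix. Proof of the existence lemma

This is the usual iteration, with the parameter treated as an extra variable.

Let $K\subset(0,t_0)\times N$ be a compact neighbourhood of $\operatorname{supp}S$. The set $\mathcal K=J^+_{\tilde g}(K)\cap\{t\le t_0\}$ is compact by global hyperbolicity. We use the following standard linear theory ([BGP, Theorem 3.2.11] and [CB, Appendix III]).

> Let $A$ be a fixed smooth first-order operator on a tensor bundle. Let $g$ be a smooth metric on $\overline{M_0}$, equal to $\hat g$ outside $\mathcal K$ and sufficiently $C^1$-close to $\hat g$. In particular, its cones lie inside those of $\tilde g$. For smooth $R$ supported in $\mathcal K$, the equation $(g^{jk}\hat\nabla_j\hat\nabla_k-A)\zeta=R$ has a unique smooth solution vanishing for $t<0$. It is supported in $\mathcal K$, and
> $$\|\zeta\|_{L^2}+\|\hat\nabla\zeta\|_{L^2}\le C\|R\|_{L^2}, \tag{8}$$
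> with $C$ uniform in $g$. If $g$ and $R$ depend smoothly on a parameter, so does $\zeta$.

**Setup.** Put $\varepsilon=\varepsilon_0\lambda$ and $\nu=r+3$. We work on the five-dimensional set $[0,t_0]\times N\times[-1,1]$, with sections supported in $\mathcal K\times[-1,1]$. There $H^\nu$ is an algebra, is stable under smooth composition, and embeds compactly in $C^r$. Write
$$\|\zeta\|_j=\|\zeta\|_{H^j}+\|\hat\nabla\zeta\|_{H^j},$$
where the $H^j$ norms include $\lambda$-derivatives and $\hat\nabla$ acts only in $x$.

Split $H=Av+Q(x,v,\hat\nabla v)$, where $A$ is linear of first order and $Q$ vanishes to second order in $(v,\hat\nabla v)$. Let $\mathcal L_v=g^{jk}\hat\nabla_j\hat\nabla_k-A$, where $g$ is the metric part of $\hat u+v$.

**Higher-order estimate.** Let $v$ be smooth with $\|v\|_\nu\le\rho$, where $\rho$ is small. Apply (8), integrated in $\lambda$, to $\hat\nabla^\alpha\partial_\lambda^\beta\zeta$ with $\alpha+\beta=j\le\nu$. There are two kinds of commutator terms.

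- The operator $\mathcal L_0$ commutes with $\partial_\lambda$. Its commutator with $\hat\nabla^\alpha$ vanishes for $\alpha=0$, and otherwise has order at most $\alpha$ because $\hat\nabla\hat g=0$. These terms are bounded by $C\|\zeta\|_{j-1}$.
- The coefficients of $\mathcal L_v-\mathcal L_0$ are $O(\rho)$ in $H^\nu$. Since $\nu-1>5/2$, the Sobolev product estimate bounds these terms by $C\rho\|\zeta\|_\nu$.

Hence
$$\|\zeta\|_j\le C\big(\|\mathcal L_v\zeta\|_{H^j}+\|\zeta\|_{j-1}+\rho\|\zeta\|_\nu\big).$$
Induction on $j$ and absorption of the last term give, for small $\rho$,
$$\|\zeta\|_\nu\le C\|\mathcal L_v\zeta\|_{H^\nu}. \tag{9}$$

**Iteration.** Choose smooth $S_i$ supported in $K$, bounded in $H^\nu$, with $\|S_i-S\|_{L^2}\le2^{-i}$. Set $v^0=0$ and solve
$$
\mathcal L_{v^i}v^{i+1}=Q(x,v^i,\hat\nabla v^i)+\varepsilon_0\lambda\,G(x,v^i,\hat\nabla v^i)S_i .
$$
Choose first $\rho$ and then $\varepsilon_0$ small. By (9), $\|v^i\|_\nu\le\rho$ implies $\|v^{i+1}\|_\nu\le C(\rho^2+\varepsilon_0)\le\rho$. So all iterates are defined. They are smooth, supported in $\mathcal K\times[-1,1]$, and zero at $\lambda=0$.

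Subtract consecutive equations, and use (8) together with $\|\hat\nabla^2v^i\|_{L^\infty}\le C\rho$. This gives
$$
\|v^{i+1}-v^i\|_0\le C(\rho+\varepsilon_0)\|v^i-v^{i-1}\|_0+C2^{-i}.
$$
We may assume $C(\rho+\varepsilon_0)\le\frac12$, so the differences are summable. Thus $(v^i,\hat\nabla v^i)$ converges in $L^2$ and is bounded in $H^\nu$, and therefore converges in $C^r$. The limit solves (4) and has the stated properties. $\square$
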